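\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amscd, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}

\title{A short proof of the twistor correspondence for Zollfrei structures with $\alpha$-surface foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
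We give a short proof of Nakata's twistor correspondence for self-dual Zollfrei
conformal structures with a foliation by $\alpha$-surfaces that degenerates along a
$\beta$-surface. Both directions rest on the fact that twice a twistor disk is
homologous to a projective line. One word of the original statement must be
corrected: certain circles in the twistor space are smooth, but need not be round.
We show that the statement is false if they are required to be round.
\end{abstract}

\section{Introduction}

C.~LeBrun and L.~J.~Mason found two global twistor correspondences in which
holomorphic disks replace the rational curves of the classical theory. Near the
standard structures, the first matches Zoll projective structures on $S^2$ with
totally real embeddings of $\RP^2$ in $\CP^2$ (\cite{LM02}). The second matches
self-dual Zollfrei conformal structures on $M=S^2\times S^2$ with totally real
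copies $P\subset\CP^3$ of $\RP^3$ (\cite{LM07}). A point of $M$ becomes a
holomorphic disk with boundary on $P$, and a $\beta$-surface becomes a point of $P$.

Locally, the two geometries are related by a reduction. M.~Dunajski and S.~West
(\cite{DW}), and more generally D.~Calderbank (\cite{C}), showed that a suitable
null surface foliation of a self-dual manifold has a projective structure on its
leaf space. F.~Nakata (\cite{N}) made this reduction global. He considered families
of closed $\alpha$-surfaces which foliate the complement of one $\beta$-surface
$S_\infty$. His main theorem says that these correspond to points $\zeta_0\in P$
from which $P$ projects onto the standard $\RP^2\subset\CP^2$.

Nakata's proof, the only one we know, uses a local analysis of basic foliations, a
two-dimensional version of the theorem, and an extension lemma. It applies the
correspondence of \cite{LM02} to every member of the family and then assembles the
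projection from the pieces. Our aim is a proof that needs none of these steps.
We work directly in $\CP^3$, where twice a twistor disk is homologous to a line.
\begin{itemize}
\item Given the family, antipodal points of $S_\infty$ have disks with the same
boundary. The two disks form a curve of degree one. These lines pass through
$\zeta_0$ and cover $P$, so $P$ projects onto $\bP(T_{\zeta_0}P)$.
\item Given the projection, each disk missing $\zeta_0$ projects to a disk whose
double has degree one, that is, to half of a real line. The disks lying over a fixed
real line then form a closed $\alpha$-surface.
\end{itemize}

The statement needs a correction. Definition 6.9 of \cite{N} asks that each line
$\ell$ joining $\zeta_0$ to another point of $P$ make $(\ell,\ell\cap P)$
\emph{biholomorphic} to $(\CP^1,\RP^1)$. With this wording the theorem is false
(Section \ref{sec:round}). The right word is \emph{diffeomorphic}, which is also what
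the arguments of \cite{N} provide and use. We prove the theorem with this change and
no other. The proof shows in addition that the corrected condition is redundant, and
that $S_\infty$ determines the family.

Several ideas come from earlier work. Lemmas \ref{lem:circle} and
\ref{lem:antipodal} are essentially Lemmas 6.2 and 6.5 of \cite{N}, and we reprove
them. Nakata also joins pairs of disks into lines, in his two-dimensional theorem,
and uses the planes $Q_b$ below. Divisors attached to the leaves appear in
\cite{DW} and \cite{C}. The homology class of a twistor disk is known from
\cite{LM07}, and doubling disks by reflection is a standard device in this subject
(cf.\ \cite{LM10}). Apart from textbook facts, we rely only on the results of
\cite{LM07} stated in Section \ref{sec:neutral}.

Sections \ref{sec:proj} and \ref{sec:neutral} describe the two double fibrations.
The theorem is stated in Section \ref{sec:main} and proved in Section
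\ref{sec:proof}. Section \ref{sec:round} is an appendix on the round case, and is
not needed for the proof. Everything is $C^\infty$, homology has integer
coefficients, and the names $\alpha$ and $\beta$ are used as in \cite{LM07} and
\cite{N}. References to \cite{N} concern the arXiv text; we have not compared the
journal version.

\section{Projective structure}\label{sec:proj}

We need only the standard Zoll projective structure, given by the great circles of
the unit sphere $B\subset\R^3$. Extend the dot product bilinearly to $\C^3$. The
lines of $\CP^2$ invariant under conjugation are
$L_b=\{[z]: b\cdot z=0\}$, $b\in B$. The map
\[
\nu:\CP^2\setminus\RP^2\to B,\qquad
\nu[z]=\frac{\Real z\times\Imag z}{|\Real z\times\Imag z|}
\]
is $SO(3)$-equivariant, hence a surjective submersion. Its fibers
$\Delta_b^\circ=\nu^{-1}(b)$ are open disks, and
\begin{equation}\label{eq:halves}
L_b\setminus\RP^2=\Delta_b^\circ\sqcup\Delta_{-b}^\circ .
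\end{equation}
Let $\Delta_b$ be the closure of $\Delta_b^\circ$. The \emph{standard double
fibration} is
\[
B\xleftarrow{\ p_1\ }\cW_+=\{(b,\xi):\xi\in\Delta_b\}\xrightarrow{\ q_1\ }\CP^2 .
\]
The map $q_1$ identifies the interior of $\cW_+$ with the complex surface
$\CP^2\setminus\RP^2$, and the sets $p_1(q_1^{-1}(\xi))$, $\xi\in\RP^2$, are the
great circles. In \cite{LM02} and \cite{N}, $\cW_+$ is presented as one half of
$\bP(TB\otimes\C)$. To pass to that picture, send $(b,[z])$ to the line
\begin{equation}\label{eq:W}
\{v\in T_bB\otimes\C: v\cdot z=0\}.
\end{equation}

\section{Neutral metric}\label{sec:neutral}

Let $M$ be a connected oriented four-manifold with a conformal structure $[g]$ of
signature $(++--)$. The totally null $2$-planes in $T_xM$, or in $T_xM\otimes\C$,
form two families, the $\alpha$-planes and the $\beta$-planes. A null line lies in
exactly one plane of each family. Planes of opposite families meet in a line, and
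distinct planes of the same family meet only in $0$.

A \emph{$\beta$-surface} is a maximal connected immersed surface whose tangent
planes are $\beta$-planes. A \emph{closed $\alpha$-surface} is a compact connected
embedded surface without boundary whose tangent planes are $\alpha$-planes. Both are
totally geodesic (\cite[Section 3]{LM07}, applied to both orientations). In
particular, a closed $\alpha$-surface is determined by any one of its tangent planes.

From now on $(M,[g])$ is space-time oriented, self-dual and Zollfrei; the last word
means that the maximal null geodesics are embedded circles. The complex
$\beta$-planes at a point form a Riemann sphere. The real ones cut it into two
disks, and the space-time orientation selects one. We obtain a bundle of closed
disks $p:\cZ_+\to M$, whose boundary $\cZ_\R$ consists of the real $\beta$-planes.
Write $\beta_u$ for the plane given by $u\in\cZ_+$. The interior of $\cZ_+$ is a
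complex manifold in which the fibers are complex curves, and
\begin{equation}\label{eq:01}
p_*(T^{0,1}_u)=\beta_u .
\end{equation}

\begin{thm}[LeBrun--Mason, \cite{LM07}]\label{thm:LM1}
For such a structure the following hold.
\begin{enumerate}
\item $M$ is compact. Each $\beta$-surface is embedded, and can be identified with
$S^2$ so that its geodesics are the great circles. Two distinct $\beta$-surfaces
meet in exactly two points.
\item There are a totally real embedding $\iota:\RP^3\to\CP^3$, with image $P$, and
a smooth map $q:\cZ_+\to\CP^3$ which takes the interior biholomorphically onto
$\CP^3\setminus P$. On $\cZ_\R$ the map $q$ is a submersion onto $P$, whose fibers
are the tangent lifts of the $\beta$-surfaces.
\end{enumerate}
\end{thm}

Thus $\zeta\mapsto S_\zeta=p(q^{-1}(\zeta))$ is a bijection from $P$ to the set of
$\beta$-surfaces. Since $p$ embeds each fiber of $q|_{\cZ_\R}$, the map $q$ embeds
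the boundary circle of $p^{-1}(x)$. So $D_x=q(p^{-1}(x))$ is a smoothly embedded
closed holomorphic disk, with $D_x\cap P=\partial D_x$, and
\begin{equation}\label{eq:incidence}
x\in S_\zeta\iff\zeta\in\partial D_x .
\end{equation}
The open disks $D_x^\circ$ are the fibers of the bundle
$\rho=p\circ q^{-1}:\CP^3\setminus P\to M$.

Let $\bar\cM$ be the set of isomorphism classes of the structures $(M,[g])$. Let
$\bar\cT$ be the set of totally real embeddings $\RP^3\to\CP^3$, up to
reparametrization and projective transformations.

\begin{thm}[LeBrun--Mason, \cite{LM07}]\label{thm:LM2}
The assignment $(M,[g])\mapsto\iota$ is a bijection between neighborhoods
$U\subset\bar\cM$ and $V\subset\bar\cT$ of the standard elements. It is natural: $P$
determines the family $\{D_x\}$, and $(M,[g])$ is recovered as its parameter space.
So isomorphisms $M\to M'$ correspond, through their action on the disks, to
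projective transformations carrying $P$ to $P'$.
\end{thm}

We record two elementary consequences of Theorem \ref{thm:LM1}.

\begin{lem}\label{lem:circle}
If a closed $\alpha$-surface $\alpha$ meets a $\beta$-surface $\beta$, then
$\alpha\cap\beta$ is a great circle of $\beta$.
\end{lem}
\begin{proof}
At a common point the tangent planes share a line, and the geodesic in this
direction stays in both surfaces. So $\alpha\cap\beta$ is a union of great circles.
Two different ones would cross, and at the crossing $T\alpha=T\beta$, which is
impossible.
\end{proof}

\begin{lem}\label{lem:half}
The map $H_2(\CP^3)\to H_2(\CP^3,P)$ is injective. All the disks $D_x$ have the same
class in $H_2(\CP^3,P)$, and for a projective line $\ell$,
\begin{equation}\label{eq:half}
2[D_x]=\pm[\ell].
\end{equation}
If $D_x$ and $\ell$ miss a point $\zeta_0\in P$, then \eqref{eq:half} also holds in
$H_2(\CP^3\setminus\{\zeta_0\},P\setminus\{\zeta_0\})$.
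\end{lem}
\begin{proof}
The map $q$ induces a homeomorphism $\cZ_+/\cZ_\R\to\CP^3/P$. By the Thom
isomorphism, $H_2(\CP^3,P)\cong H_0(M)=\Z$, with the class of any fiber $D_x$ as the
generator $1$. Since $H_2(P)=0$, the sequence
\[
0\to H_2(\CP^3)\to H_2(\CP^3,P)\to H_1(P)=\Z/2\to0
\]
is exact. This gives the injectivity and \eqref{eq:half}. Deleting $\zeta_0$ changes
neither $H_1$ nor $H_2$ of $P\cong\RP^3$ or of $\CP^3$, so the last assertion follows
from the five lemma.
\end{proof}

\section{Global structure: the main theorem}\label{sec:main}

\begin{defn}
Consider quadruples $(M,[g],S_\infty,\cF)$, where $(M,[g])$ is as above, $S_\infty$
is a $\beta$-surface, and $\cF$ is a family of closed $\alpha$-surfaces such that
\begin{itemize}
\item[(M1)] every member of $\cF$ meets $S_\infty$;
\item[(M2)] $\cF$ defines a smooth foliation of $M\setminus S_\infty$.
\end{itemize}
Let $\cM$ be the set of their isomorphism classes.
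\end{defn}

By (M2), each point of $M\setminus S_\infty$ lies on exactly one member of $\cF$.

For $\zeta_0\in\CP^3$, we regard $\CP^2$ as the space of lines through $\zeta_0$,
and write $\pi:\CP^3\setminus\{\zeta_0\}\to\CP^2$ for the projection.

\begin{defn}
Consider pairs $(\iota,\zeta_0)$, where $\iota:\RP^3\to\CP^3$ is a totally real
embedding with image $P$, and $\zeta_0\in P$ is a point such that
\begin{itemize}
\item[(T1)] $\pi(P\setminus\{\zeta_0\})=\RP^2$ in suitable homogeneous coordinates;
\item[(T2)] for each $\xi\in\RP^2$, the line $\ell=\pi^{-1}(\xi)\cup\{\zeta_0\}$
meets $P$ in a smoothly embedded circle; that is, $(\ell,\ell\cap P)$ is
diffeomorphic to $(\CP^1,\RP^1)$.
\end{itemize}
Let $\cT$ be the set of these pairs, up to reparametrization and projective
transformations.
\end{defn}

Let $f_\cM:\cM\to\bar\cM$ and $f_\cT:\cT\to\bar\cT$ be the forgetful maps. The
following is \cite[Theorem 6.11]{N}, with (T2) corrected.

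\begin{thm}\label{thm:main}
Let $U\subset\bar\cM$ and $V\subset\bar\cT$ be any subsets containing the standard
elements between which the correspondence of Theorem \ref{thm:LM2} holds. Then the
rule $S_\infty=S_{\zeta_0}$ defines a bijection between $f_\cM^{-1}(U)$ and
$f_\cT^{-1}(V)$ with the following properties.
\begin{enumerate}
\item It covers the correspondence between $U$ and $V$.
\item The leaves of $\cF$ in $M\setminus S_\infty$ are the fibers of a surjective
submersion $\varpi:M\setminus S_\infty\to B$, and $\varpi$ and $\pi$ induce the
standard double fibration. That is, with $\cZ_+^r=p^{-1}(M\setminus S_\infty)$, there
is a commutative diagram
\begin{equation}\label{eq:diagram}
\begin{CD}
M\setminus S_\infty @<{p}<< \cZ_+^r @>{q}>> \CP^3\setminus\{\zeta_0\}\\
@V{\varpi}VV @V{\Pi}VV @VV{\pi}V\\
B @<{p_1}<< \cW_+ @>{q_1}>> \CP^2
\end{CD}
\end{equation}
in which $\Pi$ is smooth, surjective, holomorphic on the interior, and an isomorphism
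on each disk. Under \eqref{eq:W}, it is the map $\beta_u\mapsto\varpi_*\beta_u$.
\end{enumerate}
Moreover, $\cF$ is determined by $S_\infty$, and over $V$ condition {\rm(T2)} follows
from {\rm(T1)}.
\end{thm}

\section{Proof of the main theorem}\label{sec:proof}

Fix $(M,[g])$ and its double fibration, a point $\zeta_0\in P$, and the
$\beta$-surface $S_\infty=S_{\zeta_0}$. The two propositions of this section do not
require $[g]$ to be close to the standard structure. We begin with the passage from
$\cM$ to $\cT$.

\begin{prop}\label{prop:MT}
If a family $\cF$ of closed $\alpha$-surfaces satisfies {\rm(M2)}, then
$(\iota,\zeta_0)$ satisfies {\rm(T1)} and {\rm(T2)}. There is at most one such
family.
\end{prop}

\begin{lem}\label{lem:antipodal}
Let $\cF$ satisfy {\rm(M2)}, and let $\beta\ne S_\infty$ be a $\beta$-surface. The
two points of $\beta\cap S_\infty$ are antipodal both on $\beta$ and on $S_\infty$.
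They lie on every member of $\cF$ that meets $\beta\setminus S_\infty$.
\end{lem}
\begin{proof}
Let $\alpha_1\in\cF$ meet $\beta\setminus S_\infty$, and let $\alpha_2\in\cF$ pass
through a point of $\beta\setminus(\alpha_1\cup S_\infty)$. By Lemma
\ref{lem:circle}, $\alpha_1\cap\beta$ and $\alpha_2\cap\beta$ are distinct great
circles, so they meet in antipodal points $x,x'$ of $\beta$. These points lie on two
members of $\cF$, hence on $S_\infty$. Thus $\beta\cap S_\infty=\{x,x'\}$.

The $\alpha$-planes $T_x\alpha_1$ and $T_x\alpha_2$ are distinct, so they meet only
in $0$. Therefore $\alpha_1\cap S_\infty$ and $\alpha_2\cap S_\infty$ are distinct
great circles of $S_\infty$. Both contain $x$ and $x'$, so these points are antipodal
on $S_\infty$ too.
\end{proof}

\begin{lem}\label{lem:glue}
If $x\neq x'$ and $\partial D_x=\partial D_{x'}$, then $D_x\cup D_{x'}$ is a
projective line.
\end{lem}
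\begin{proof}
Near a point of the common boundary, choose affine coordinates $(w_1,w_2,w_3)$ such
that $w_1$ embeds the boundary as a smooth arc $\gamma\subset\C$. Locally, each disk
is the graph of a $\C^2$-valued function of $w_1$, holomorphic on one side of
$\gamma$ and continuous up to $\gamma$. The two functions agree on $\gamma$.

By Morera's theorem, a continuous function that is holomorphic off $\gamma$ is
holomorphic. Suppose our two functions were defined on the same side. Their
difference, extended by zero, would be holomorphic and hence zero, contrary to
$D_x^\circ\cap D_{x'}^\circ=\emptyset$. So they are defined on opposite sides, and
together they form one holomorphic function.

Hence $D_x\cup D_{x'}$ is a smooth compact complex curve. Its class in
$H_2(\CP^3,P)$ is $2[D_x]$, so by Lemma \ref{lem:half} it has degree one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:MT}]
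Let $x\in S_\infty$, with antipode $\bar x$. By Lemma \ref{lem:antipodal}, the same
$\beta$-surfaces pass through $x$ and $\bar x$. By \eqref{eq:incidence}, this means
that $\partial D_x=\partial D_{\bar x}$. So $\ell_x=D_x\cup D_{\bar x}$ is a line
through $\zeta_0$, and it meets $P$ in the smooth circle $\partial D_x$. These
circles cover $P$, because every $\beta$-surface meets $S_\infty$. Consequently
\[
R:=\pi(P\setminus\{\zeta_0\})=\{\ell_x: x\in S_\infty\},
\]
and this set is compact, since $\ell_x$ depends continuously on $x$.

As $P$ is totally real, a basis of $T_{\zeta_0}P$ gives homogeneous coordinates on
$\CP^2=\bP(T_{\zeta_0}\CP^3)$ in which $\RP^2=\bP(T_{\zeta_0}P)$. We have
$R\subset\RP^2$, since $\ell_x$ is tangent at $\zeta_0$ to the curve
$\partial D_x\subset P$. We have $\RP^2\subset R$, since every tangent line is a
limit of secants. This proves (T1) and (T2).

For uniqueness, let $y\notin S_\infty$ and choose a $\beta$-surface $\beta$ through
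$y$. By Lemma \ref{lem:antipodal}, the member $\alpha\in\cF$ through $y$ meets
$\beta$ in the unique great circle through $y$ and the antipodal pair
$\beta\cap S_\infty$. The tangent line of this circle at $y$ determines $T_y\alpha$,
and so determines $\alpha$. Every member of $\cF$ contains such a point $y$, because
an $\alpha$-surface cannot lie in $S_\infty$.
\end{proof}

We turn to the passage from $\cT$ to $\cM$.

\begin{prop}\label{prop:TM}
If $\pi(P\setminus\{\zeta_0\})\subset\RP^2$, then there is a family $\cF$ of closed
$\alpha$-surfaces satisfying {\rm(M1)}, {\rm(M2)} and property {\rm 2} of Theorem
\ref{thm:main}.
\end{prop}

The next two lemmas assume the hypothesis of this proposition.

\begin{lem}\label{lem:off}
If $x\notin S_\infty$, then $\pi$ maps $D_x$ isomorphically onto $\Delta_b$ for some
$b\in B$.
\end{lem}
\begin{proof}
The disk $D_x$ misses $\zeta_0$, and $\pi(\partial D_x)\subset\RP^2$. By Schwarz
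reflection, $\pi|_{D_x}$ extends to a holomorphic map $f:\CP^1\to\CP^2$ commuting
with conjugation. Let $\omega$ be the Fubini--Study form on $\CP^2$, scaled so that
lines have area one. Conjugation changes its sign, so it vanishes on $\RP^2$. Hence
the closed form $\pi^*\omega$ vanishes on $P\setminus\{\zeta_0\}$, and can be
evaluated on relative homology classes. For a line $\ell$ missing $\zeta_0$, Lemma
\ref{lem:half} gives
\[
\deg f=2\int_{D_x}\pi^*\omega=\pm\int_\ell\pi^*\omega=\pm1 .
\]
So $f$ is an isomorphism onto a conjugation-invariant line. It takes the real circle
to the real circle, and $D_x$ to one of the two halves.
\end{proof}

\begin{lem}\label{lem:on}
We have $\rho^{-1}(S_\infty)=\pi^{-1}(\RP^2)\setminus P$. If $x\in S_\infty$, then
$\pi(D_x^\circ)$ is a single point of $\RP^2$.
\end{lem}
\begin{proof}
The set $\pi^{-1}(\RP^2)\setminus P$ is a four-dimensional submanifold of
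$\CP^3\setminus P$, closed as a subset, and nonempty because $\dim P=3$. By Lemma
\ref{lem:off}, it lies in $\rho^{-1}(S_\infty)$. The latter is a connected
four-manifold, so the two sets are equal. Finally, a holomorphic map from a disk to
$\CP^2$ with values in $\RP^2$ is constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:TM}]
\emph{The foliation.} By Lemma \ref{lem:on},
$\rho^{-1}(M\setminus S_\infty)=\pi^{-1}(\CP^2\setminus\RP^2)$. On this set
$\nu\circ\pi$ is a submersion onto $B$ with connected fibers
$\pi^{-1}(\Delta_b^\circ)$. By Lemma \ref{lem:off}, it is constant on the fibers of
$\rho$. Hence
\[
\nu\circ\pi=\varpi\circ\rho
\]
for a surjective submersion $\varpi:M\setminus S_\infty\to B$ with connected fibers.

\emph{The closed surfaces.} Let $Q_b$ be the plane $\pi^{-1}(L_b)\cup\{\zeta_0\}$.
By \eqref{eq:halves} and the two lemmas, each $D_x^\circ$ is either contained in
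$Q_b$ or disjoint from it. Thus
\[
Q_b\setminus P=\rho^{-1}(\alpha_b),\qquad\text{where }\
\alpha_b=\{x\in M: D_x\subset Q_b\}.
\]
The left side is a closed submanifold of codimension two in $\CP^3\setminus P$, and
$\rho$ is a fiber bundle. So $\alpha_b$ is a compact embedded surface in $M$. We have
\[
\alpha_b\setminus S_\infty=\varpi^{-1}(b)\sqcup\varpi^{-1}(-b),\qquad
\alpha_b\cap S_\infty=\rho\bigl(\pi^{-1}(\partial\Delta_b)\setminus P\bigr).
\]
The second set is nonempty, because the totally real $P$ contains no fiber of $\pi$.
As $\pi$ is an open map, this set lies in the closure of each of the connected sets
$\varpi^{-1}(\pm b)=\rho(\pi^{-1}(\Delta_{\pm b}^\circ))$. So $\alpha_b$ is connected
and meets $S_\infty$.

\emph{Their tangent planes.} Let $x\in\alpha_b$, and let $u$ be an interior point of
$p^{-1}(x)$. At $q(u)$, the map $\rho_*$ takes $T^{0,1}\CP^3$ onto $\beta_u$ with
kernel $T^{0,1}D_x$, by \eqref{eq:01}. It therefore takes $T^{0,1}Q_b$ onto a line in
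$\beta_u\cap(T_x\alpha_b\otimes\C)$. Different points $u$ give different null lines,
so $T_x\alpha_b$ is totally null. It is not a $\beta$-plane, since its
complexification meets the non-real $\beta$-plane $\beta_u$ in a line. So $\alpha_b$
is a closed $\alpha$-surface, and $\cF=\{\alpha_b\}$ satisfies (M1) and (M2).

\emph{The double fibration.} Put $\Pi=(\varpi\circ p,\pi\circ q)$ on $\cZ_+^r$. By
Lemma \ref{lem:off}, this smooth map takes $p^{-1}(x)$ isomorphically onto
$p_1^{-1}(\varpi(x))$. So it is onto $\cW_+$, and \eqref{eq:diagram} commutes. It is
holomorphic on the interior because $q_1\circ\Pi=\pi\circ q$ is.

Finally, $\varpi_*\beta_u$ is a line, as $\ker\varpi_*$ is an $\alpha$-plane. Near an
interior point $u$, let $z$ be a holomorphic lift of $\pi\circ q$ to
$\C^3\setminus\{0\}$. Differentiating $(\varpi\circ p)\cdot z=0$ along $T^{0,1}_u$
gives $(\varpi_*\beta_u)\cdot z=0$. Thus $\varpi_*\beta_u$ is the line \eqref{eq:W}
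attached to $\Pi(u)$. By continuity, the same holds on the boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(M,[g])\in U$ correspond to $\iota\in V$. The two propositions show that the
following conditions on $\zeta_0\in P$ are equivalent:
\begin{itemize}
\item there is a family $\cF$ satisfying (M1) and (M2) with $S_\infty=S_{\zeta_0}$;
\item $(\iota,\zeta_0)$ satisfies (T1) and (T2);
\item $(\iota,\zeta_0)$ satisfies (T1).
\end{itemize}
They also show that $\cF$ is then unique and has property 2.

It remains to pass to equivalence classes. By Theorem \ref{thm:LM2} and
\eqref{eq:incidence}, an isomorphism carries $S_{\zeta_0}$ to $S_{\zeta_0'}$ exactly
when the corresponding projective transformation carries $\zeta_0$ to $\zeta_0'$. In
that case it carries $\cF$ to $\cF'$, by uniqueness. So we obtain a bijection
between $f_\cM^{-1}(U)$ and $f_\cT^{-1}(V)$, and it has property 1 by construction.
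\end{proof}

\section{Appendix: round circles}\label{sec:round}

In place of (T2), Definition 6.9 of \cite{N} has the condition
\begin{itemize}
\item[(T2$'$)] each pair $(\ell,\ell\cap P)$ is biholomorphic to $(\CP^1,\RP^1)$;
that is, $\ell\cap P$ is a round circle.
\end{itemize}
At the end of the proof of \cite[Proposition 7.1]{N}, this is inferred from the fact
that $\ell\cap P$ bounds two holomorphic disks in $\ell$. Every smooth embedded
circle does so, however. In fact (T2$'$) leaves only the standard embedding.

\begin{prop}\label{prop:rigid}
If $(\iota,\zeta_0)$ satisfies {\rm(T1)} and {\rm(T2$'$)}, then $P$ is the image of
$\RP^3$ under a projective transformation.
\end{prop}
\begin{proof}
Take affine coordinates centered at $\zeta_0$ in which $T_{\zeta_0}P=\R^3$. Each of
the circles $\ell\cap P$ lies in a line $\C v$ with $v\in\R^3\setminus\{0\}$, and is
tangent to $\R v$ at $0$. All real directions $v$ occur, since they are limits of
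secants. Being round, the circle in $\C v$ is parametrized by
\[
s\longmapsto\frac{sv}{1+i\,c(v)s}=sv-i\,c(v)s^2v+O(s^3),\qquad s\in\R\cup\{\infty\},
\]
for a real number $c(v)$. Near $0$, the smooth manifold $P$ is a graph
$\{t+i\phi(t): t\in\R^3\}$, where $\phi(t)=\Phi(t)+O(|t|^3)$ and the components of
$\Phi$ are quadratic forms. Comparing terms of order $s^2$ gives $\Phi(v)=-c(v)v$.
Hence $v_2\Phi_1=v_1\Phi_2$, so $v_1$ divides $\Phi_1$, and $c$ is a linear form. The
union of the circles is therefore $P=\{[t_0+i\,c(t):t] : [t_0:t]\in\RP^3\}$, which is
a projective image of $\RP^3$.
\end{proof}

\begin{exmp}
Let $h:S^3\to\R$ be a smooth odd function which vanishes on a nonempty open set, but
not identically. For small $\varepsilon>0$, the formula
\[
\iota[t_0:t]=[\,t_0+i\varepsilon h(t_0,t):t\,],\qquad (t_0,t)\in S^3\subset\R\times\R^3,
\]
defines a totally real embedding close to the standard one. It satisfies (T1) at
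$\zeta_0=[1:0:0:0]$. By Theorem \ref{thm:LM2} and Proposition \ref{prop:TM}, it comes
from an element of $\cM$.

Its image $P$ shares an open piece with $\RP^3$, but differs from $\RP^3$. So $P$ is
not real analytic, and is not a projective image of $\RP^3$. By Proposition
\ref{prop:rigid}, no point of $P$ satisfies both (T1) and (T2$'$). Thus, if $\cT$ is
defined by (T2$'$) and $V$ is a neighborhood of the standard embedding, no bijection
between $f_\cM^{-1}(U)$ and $f_\cT^{-1}(V)$ can cover the correspondence of LeBrun
and Mason.
\end{exmp}

\end{document}
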